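# The Bohr–van Leeuwen theorem and its quantum corrections for interacting Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savoie proved that the zero-field susceptibility of an ideal Fermi gas in a periodic Hölder potential obeys the Landau–Curie law as Planck's constant $h$ tends to zero. We prove this for interacting gases, uniformly in the volume, at arbitrary temperature, coupling strength and activity. We go beyond linear response and determine the magnetization for fields up to order $1/h$. For smooth potentials we also obtain the $h^4$ term of the susceptibility, the first term that depends on the interaction.

## 1. Setting and results

Let $\Lambda=(-L/2,L/2)^3$ with $L\ge1$, and let $\mathbf a(x)=\frac12(-x_2,x_1,0)$. We set the mass and $q/c$ equal to 1, and allow any $g\in\mathbb R$. On $\bigwedge^N L^2(\Lambda;\mathbb C^2)$ consider the form sum
$$H_N(b)=\sum_{j=1}^N\Big[\tfrac12\big(-ih\nabla_j-b\,\mathbf a(x_j)\big)^2-\tfrac g4hb\,\sigma^3_j\Big]+U,\qquad U=\sum_jV(x_j)+\sum_{i<j}w(x_i-x_j).$$
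Dirichlet conditions are imposed at the walls and at any hard cores. Put $\rho=N/|\Lambda|$ and
$$Z_N=\operatorname{Tr}e^{-\beta H_N(b)},\qquad M(b)=\frac{\partial_b\log Z_N}{\beta|\Lambda|},\qquad \chi=M'(0),\qquad \chi_0=\frac{\rho\beta h^2}{4}\Big(\frac{g^2}{4}-\frac13\Big).$$

### Previous results

Savoie [1] treats $w=0$ and periodic $\theta$-Hölder $V$. He obtains the bulk susceptibility $\chi_0+O(h^{2+\theta'})$ for every $\theta'<\theta$. In [1, §1.6] he asks for a wider class of potentials and for the second term of the expansion. He expects the optimal remainder for differentiable $V$ to be $O(h^3)$.

The canonical statement in [1] fixes the two spin populations separately. In that ensemble the spin energy is a constant multiple of $b$ and cannot contribute to $\chi$. We therefore fix only the total particle number.

Other results for ideal gases include semiclassical expansions in smooth traps (Combescure–Robert [2]) and thermodynamic limits of grand-canonical susceptibilities [3, 4].

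The closest rigorous results for interacting gases require a smallness condition. Macris, Martin and Pulé [5] control diamagnetic currents and their relation to the bulk magnetization, for Boltzmann statistics at low activity. Garouniatis, Saksida and Sohinger [6] prove the classical limit of interacting Bose and Fermi gases without a magnetic field, and treat infinite volume by a cluster expansion at small activity.

The $h^4$ term is known from formal Wigner–Kirkwood expansions. These are due to Jennings–Bhaduri [7] for the ideal gas and Alastuey–Jancovici [8] for the one-component plasma.

### Assumptions

**(V)** $V$ is bounded below; after adding a constant, $V\ge0$. With $\|f\|_u=\sup_y\int_{y+[0,1]^3}|f|$, we require $\|V\|_u<\infty$ and
$$\delta_V(t):=\sup_{|x|\le t}\|V(\cdot+x)-V\|_u\to0\qquad(t\to0).$$

This covers every periodic, locally integrable $V$ that is bounded below, and every bounded uniformly continuous $V$.

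**(W)** $w$ is even and Borel. There is $r_0\ge0$ such that $w_R:=w1_{\{|x|>R\}}\in L^1$ for all $R>r_0$, and one of the following holds:

- **(a)** $r_0=0$ and $w\ge0$;
- **(b)** $r_0>0$, $w=+\infty$ on $\{|x|\le r_0\}$, and $w(x)\ge-C(1+|x|)^{-3-c}$ for some $C,c>0$.

Examples are screened Coulomb repulsion, hard spheres, and hard spheres with an attractive well of any depth.

Let $\delta_R(t)=\sup_{|x|\le t}\|w_R(\cdot+x)-w_R\|_1$, and define
$$\varepsilon=\varepsilon(h)=h+\delta_V(h)+\inf_{r_0\le R\le r_0+1}\big(R-r_0+\delta_R(h)\big).$$
By continuity of translations in $L^1$, $\varepsilon(h)\to0$ as $h\to0$. For Lipschitz $V$ and Yukawa, hard-sphere or square-well interactions, $\varepsilon=O(h)$.

### New results

Set
$$s=\frac{\beta hb}{2},\qquad m(s)=\frac g2\tanh\frac{gs}{2}-\coth s+\frac1s,\qquad \tau(s)=\frac{\coth s-1/s}{4s}=\frac1{12}-\frac{s^2}{180}+\cdots.$$

**Theorem 1.** *Assume (V) and (W). Fix $\beta,K>0$, and fix $\rho_0>0$ with $\frac{4\pi}3r_0^3\rho_0<1$; in case (a), $\rho_0$ is arbitrary. There are $h_0,C>0$ such that for all $h\le h_0$, $L\ge1$, $1\le N\le\rho_0|\Lambda|$ and $|s|\le K$,*
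$$\Big|M(b)-\frac{\rho h}{2}m(s)\Big|\le C\rho\,\varepsilon(h)\,h^2|b|,\qquad |\chi-\chi_0|\le C\rho\,\varepsilon(h)\,h^2. \tag{1}$$

*For every $\zeta>0$, the same holds in the grand-canonical ensemble at all fugacities $z\le\zeta(2\pi\beta h^2)^{3/2}$, with no restriction on the density in either case. There $\rho$ is the mean density, the factor $\rho$ on the right sides of (1) is omitted, and $h_0,C$ depend on $\zeta$.*

In particular $M(b)\to0$ at every fixed field, uniformly in the volume. This is the Bohr–van Leeuwen theorem without the linear-response approximation. Integrating (1) gives, for the canonical free energy density,
$$f(b)-f(0)=-\frac\rho\beta\log\Big(\cosh\frac{gs}2\cdot\frac{s}{\sinh s}\Big)+O(\rho\,\varepsilon h^2b^2).$$
Thus the leading coefficient is the same in either order of the limits $b\to0$ and $L\to\infty$. No uniqueness of phase or decay of correlations is assumed.

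Let $\Delta_\perp$ be the Laplacian in the first two coordinates of every particle, and let $\langle\cdot\rangle_b$ be the canonical Gibbs state.

**Theorem 2.** *In the canonical setting of Theorem 1, case (a), suppose that $V,w\in C^3$. Suppose that their derivatives of orders $0,\dots,3$ are bounded, and that those of $w$ are integrable. Then $|\langle\Delta_\perp U\rangle_b|\le CN$ and, with the same uniformity,*
$$M(b)=\frac{\rho h}2m(s)-\frac{\beta^2h^3}{4}\tau'(s)\frac{\langle\Delta_\perp U\rangle_b}{|\Lambda|}+O\big(\rho|b|(h^5+h^3/L)\big),$$
$$\chi=\chi_0+\frac{\beta^3h^4}{720}\,\frac{\langle\Delta_\perp U\rangle_0}{|\Lambda|}+O\big(\rho(h^5+h^3/L)\big).$$

For the ideal gas much less regularity is needed. The next theorem answers the questions in [1, §1.6].

**Theorem 3.** *Let $w=0$, and let $V\ge0$ be $\mathbb Z^3$-periodic and locally integrable. Fix $\beta,\rho>0$. For small $h$, $\chi$ has a limit $\chi_\infty$ as $L\to\infty$ and $N/|\Lambda|\to\rho$. This limit equals the bulk grand-canonical susceptibility at density $\rho$.*

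*If $V$ is $\theta$-Hölder, $0<\theta\le1$, then $\chi_\infty=\chi_0+O(h^{2+2\theta})$. If $V$ is Lipschitz, then with $Q=[0,1]^3$,*
$$\chi_\infty=\chi_0+\frac{\rho\beta^4h^4}{720}\,\frac{\int_Q\big((\partial_1V)^2+(\partial_2V)^2\big)e^{-\beta V}}{\int_Qe^{-\beta V}}+o(h^4).$$

For $w\ne0$ we do not prove that $M$ or $\chi$ converges as $L\to\infty$. Our estimates hold in every box, and hence for every thermodynamic limit point. Unscreened Coulomb forces, and attractive forces without a hard core, are not covered.

**Method.** We use Ginibre's representation of the gas by Brownian loops [9]. We mark one loop and replace it by static point sources. We do the same to each loop that is affected by this replacement, and continue. The remaining particles then form a quantum gas in a static potential, which we do not expand. Its partition function is nonnegative and is bounded by the min–max principle, despite the fermionic signs and magnetic phases. The small parameter is the error made in freezing a loop, so neither the density nor the coupling has to be small.

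## 2. Loops

Constants may depend on the fixed data, but never on $h,b,L,N$. We take $h$ small and $|s|\le K$. Write
$$v=\beta V,\quad \phi=\beta w,\quad \gamma=g/2,\quad \lambda=h\sqrt\beta,\quad \kappa=(2\pi\lambda^2)^{-3/2}.$$

In case (b), call a finite list of points *separated* if its mutual distances exceed $r_0$. In case (a), call every list separated. By (W) and a packing bound, there is $B\ge0$ such that
$$\sum_{y\in Y}\phi_-(x-y)\le B\qquad\text{for all $x$ and all separated $Y$}. \tag{2}$$
Here $\phi_-=\max(-\phi,0)$. In case (a) we take $B=0$.

A *loop* of length $k\in\{1,2,\dots\}$ is a path $\omega(t)=y+\lambda\xi(t)$, $0\le t\le k$, with $\xi(0)=\xi(k)=0$. Let $P_k$ be the law of the standard Brownian bridge of duration $k$, with expectation $E_k$, and write $E=E_1$. The measures on loops and on finite families $X$ of loops are
$$d\omega=\kappa\sum_{k\ge1}k^{-5/2}\,dy\,P_k(d\xi),\qquad dX=\sum_{n\ge0}\frac1{n!}\,d\omega_1\cdots d\omega_n.$$
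They satisfy
$$\int\sum_{G\subset X}f(G,X\setminus G)\,dX=\iint f(G,X)\,dG\,dX. \tag{3}$$

A loop has $k$ *strands* $\alpha(t)=\omega(j+t)$, where $0\le t\le1$ and $j=0,\dots,k-1$. Let $|X|$ be the number of strands in $X$, and $\#X$ the number of loops. For two strands put
$$I(\alpha,\alpha')=\int_0^1\phi(\alpha(t)-\alpha'(t))\,dt.$$
In case (b), set $I=+\infty$ if the strands are at distance at most $r_0$ at some common time. Points are regarded as constant strands. Let $\mathcal U(X)$ be the sum of $I$ over unordered pairs of distinct strands of $X$. Define
$$J(\omega)=1_{\{\omega\subset\Lambda\}}e^{-\int_0^kv(\omega(t))dt},\qquad W(X)=e^{-\mathcal U(X)}\prod_{\omega\in X}(-1)^{k-1}\,2\cosh(k\gamma s)\,J(\omega),$$
where $k=k(\omega)$. The weight $W$ is real. Let $A(\omega)=\int\mathbf a(\xi)\cdot d\xi$ be the Lévy area, and let $A(X)=\sum_{\omega\in X}A(\omega)$.

For a function $F$ on loops, set
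$$Z_n(F)=\int_{|X|=n}e^{2isA(X)}\,W(X)\prod_{\omega\in X}F(\omega)\,dX. \tag{4}$$
This equals $1$ for $n=0$ and $0$ for $n<0$. For a family $G$ of loops or points, let
$$F_G(\omega)=\exp\Big(-\sum_{\alpha\in G}\sum_{\alpha'\in\omega}I(\alpha,\alpha')\Big),$$
with the sums running over strands.

We use the standard Feynman–Kac–Itô formula, with permutations decomposed into cycles [9, 10]. Unbounded positive parts of the potential are included by monotone convergence of forms. The formula gives three facts:

- $Z_n=Z_n(1)$.
- $Z_n[Y]:=Z_n(F_Y)$ is the partition function in the additional static potential $\sum_{y\in Y}w(\cdot-y)$.
- The Gibbs expectation of a symmetric function of the positions is obtained by inserting that function, evaluated at the starting points of the strands, into $Z_n(1)$ and dividing by $Z_n$.

On allowed configurations, (2) bounds the extra potential energy below by $-B|Y|/\beta$. Extra hard cores only shrink the form domain. The min–max principle therefore gives, for every finite list $Y$,
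$$0\le Z_n[Y]\le e^{B|Y|}Z_n. \tag{5}$$

We also use Lévy's formula $Ee^{2isA}=s/\sinh s$ [11]. Under $P_k$, the area has the law of $k$ times the area under $P_1$. Put
$$q(s)=2\cosh(\gamma s)\frac{s}{\sinh s},\qquad\text{so that}\quad q'/q=m.$$

For a continuous path $u$ on a unit interval, let $\ell(u)\ge1$ be the least number of subintervals in a partition such that $u$ has diameter at most 1 on each. Define
$$p(\omega)=\sum_{j=0}^{k-1}\ell(\xi|_{[j,j+1]})\ge k,\qquad p(G)=\sum_{\omega\in G}p(\omega).$$

**Lemma 4.** *For every $c>0$ there is $C_c$ such that $E_k[(1+|A|)^ce^{cp}]\le C_c^k$ for all $k$.*

*Proof.* Write $\xi_t=\mathcal B_t-(t/k)\mathcal B_k$, where $\mathcal B$ is a Brownian motion. The variables $\ell_j=\ell(2\mathcal B|_{[j,j+1]})$ are independent and identically distributed. Let $T_1,T_2,\dots$ be the successive durations that $\mathcal B$ needs to move a distance $1/4$. For every $x>0$,
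$$P(\ell_0>n)\le P(T_1+\dots+T_n<1)\le e^x\big(\mathbb Ee^{-xT_1}\big)^n.$$
Since $\mathbb Ee^{-xT_1}\to0$ as $x\to\infty$, the variable $\ell_0$ has all exponential moments.

Refine the partitions so that the linear drift also has diameter at most $1/2$ on each piece. This gives
$$p\le\sum_j\ell_j+2|\mathcal B_k|+k\le2\sum_j\ell_j+k.$$
Hence $E_ke^{2cp}\le C^k$. The Cauchy–Schwarz inequality and the scaling of $A$ finish the proof. ∎

In particular, for fixed $C,c$ and small $h$,
$$\kappa\sum_{k\ge k_0}(C/\kappa)^kE_k\big[(1+|A|)^ce^{cp}\big]=\begin{cases}O(1),&k_0=1,\\ O(\lambda^3),&k_0=2.\end{cases} \tag{6}$$

**Lemma 5.** *Let $u:[0,1]\to\mathbb R^3$ be continuous. If $u(0)=0$, then*
$$\int\big|e^{-I(y+\lambda u,0)}-e^{-\phi(y)}\big|\,dy\le C\varepsilon\,\ell(u/2). \tag{7}$$
*If $0$ lies in the convex hull of the range of $u$, then with $J(y)=1_\Lambda(y)e^{-v(y)}$,*
$$\int|J(y+\lambda u)-J(y)|\,dy\le C\varepsilon|\Lambda|\,\ell(u). \tag{8}$$

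*Proof.* Let $n=\ell(u/2)$ and $r_0\le R\le r_0+1$. The set $\{|y|\le r_0\}$ contributes nothing to (7). Consider
$$S=\{y:\ |y|>r_0,\ \min_t|y+\lambda u(t)|\le R\}.$$
This set is covered by $n$ balls of radius $R+2\lambda$. The first is centred at $0$, and consecutive centres are at most $2\lambda$ apart. Each ball after the first adds volume $O(\lambda)$, so $|S|\le C(R-r_0+\lambda n)$. On $S$ the integrand is at most $e^B$.

For the remaining $y$ we may replace $w$ by $w_R$. Since $\phi\ge-B$ and $\delta_R$ is subadditive, these points contribute at most
$$e^B\beta\,\delta_R(2\lambda n)\le Cn\,\delta_R(h).$$
Taking the infimum over $R$ proves (7).

For (8), note that $\|u\|_\infty\le\ell(u)$. By convexity of $\Lambda$, the two indicators differ only for $y\in\Lambda$ within distance $\lambda\ell(u)$ of the boundary. This set has volume at most $6L^2\lambda\ell(u)$. As $\Lambda$ is covered by at most $8|\Lambda|$ unit cubes, the exponentials contribute at most $8|\Lambda|\beta\,\delta_V(\lambda\ell(u))$. Subadditivity of $\delta_V$ gives (8). ∎

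## 3. The expansion

*Freeze* each strand at its starting point $\bar\alpha=\alpha(0)$. Write $\bar G$ for the list of frozen strands of $G$, and put
$$D(G,\omega)=\sum_{\alpha\in G}\sum_{\alpha'\in\omega}\big|e^{-I(\alpha,\alpha')}-e^{-I(\bar\alpha,\alpha')}\big|.$$
If $\mathcal U(G)<\infty$ and $\omega=y+\lambda\xi$ has length $k$, then
$$|F_G(\omega)-F_{\bar G}(\omega)|\le e^{2Bk}D(G,\omega),\qquad \int D(G,\omega)\,dy\le C_1\varepsilon\,p(G)\,p(\omega). \tag{9}$$

For the first inequality, replace the factors of $F_G$ one at a time. The strands of $G$ are separated at every time. For each $\alpha'$, (2) therefore bounds any product of unfrozen factors by $e^B$, and likewise any product of frozen factors.

For the second, write $\alpha=\bar\alpha+\lambda u$ and $\alpha'=\bar\alpha'+\lambda u'$. Compare both exponentials with $e^{-\phi(\bar\alpha-\bar\alpha')}$ by (7), and use $\ell((u-u')/2)\le\ell(u)+\ell(u')$.

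A *source* is a triple $(F,Y,P)$ of one of two kinds:

1. $F=F_G$, $Y=\bar G$ and $P=p(G)$, where $\mathcal U(G)<\infty$;
2. $F(\omega)=\prod_{\alpha\in\omega}e^{-\phi(\alpha(0)-x)}$, $Y=\{x\}$ and $P=1$, where $x\in\mathbb R^3$.

In both cases $Y$ is separated and $|Y|\le P$. Moreover, after enlarging $C_1$ if necessary,
$$\int|F(\omega)-F_Y(\omega)|\,dy\le e^{2Bk}C_1\varepsilon P\,p(\omega). \tag{10}$$
For the second kind this again follows by telescoping and (7).

A *cluster* is a finite sequence $\mathcal C=(G_1,\dots,G_r)$ of nonempty families of loops, with $r=0$ allowed. The symbols $|\mathcal C|$, $\#\mathcal C$, $A(\mathcal C)$ and $\bar{\mathcal C}$ refer to the union of these families. Given a source, define
$$Y_0=Y,\qquad Y_i=Y_{i-1}\cup\bar G_i,\qquad f_0=F-F_Y,\qquad f_i=F_{Y_{i-1}}\,(F_{G_i}-F_{\bar G_i}).$$
Give clusters the real weight
$$\nu(d\mathcal C)=\prod_{i=1}^r\Big[W(G_i)\prod_{\omega\in G_i}f_{i-1}(\omega)\;dG_i\Big].$$
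The empty cluster has weight 1. Integrals over clusters include the sum over $r$. Finally, let $\Pi(\mathcal C)=\prod_{\omega\in\mathcal C}(1+|A(\omega)|)$.

**Proposition 6.** *For every source and every $n$,*
$$Z_n(F)=\int e^{2isA(\mathcal C)}\,Z_{n-|\mathcal C|}[Y\cup\bar{\mathcal C}]\;\nu(d\mathcal C). \tag{11}$$
*For every $\zeta>0$ there are $h_0,C$, independent of the source, such that for $h\le h_0$ and all $j\ge0$,*
$$\int_{\#\mathcal C\ge j}\Big(\frac{e^B\zeta}{\kappa}\Big)^{|\mathcal C|}\Pi(\mathcal C)\;|\nu|(d\mathcal C)\le(C\varepsilon)^je^P. \tag{12}$$

*Proof.* Substitute $F=F_Y+f_0$ in (4), expand the product, and use (3). This gives
$$Z_n(F)=Z_n[Y]+\int_{G_1\ne\emptyset}e^{2isA(G_1)}W(G_1)\prod_{\omega\in G_1}f_0(\omega)\;Z_{n-|G_1|}(F_YF_{G_1})\,dG_1.$$
Since $F_{Y_{i-1}}F_{G_i}=F_{Y_i}+f_i$, the step can be repeated. Each step lowers the particle number, so the process terminates and yields (11). All integrals converge absolutely, because the integrands are bounded and loops in $\Lambda$ of length at most $n$ have finite measure.

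We turn to (12). If a cluster has nonzero weight, then every $Y_i$ is separated. Only case (b) needs an argument. The list $\bar G_i$ is separated because $W(G_i)\ne0$. If a strand of $\omega\in G_i$ starts within distance $r_0$ of $Y_{i-1}$, then both terms of $f_{i-1}(\omega)$ vanish. This proves the claim by induction.

By (2) it follows that $F_{Y_i}(\omega)\le e^{Bk}$ and $e^{-\mathcal U(G_i)}\le e^{B|G_i|}$. Put $C_2=2\zeta e^{5B+|\gamma|K}$. By (9), the integrand of (12) is at most a product with one factor
$$(C_2/\kappa)^k\,(1+|A(\omega)|)\,D(G_{i-1},\omega) \tag{13}$$
for each $\omega\in G_i$. For $i=1$, read $D(G_0,\omega)$ as $e^{-2Bk}|f_0(\omega)|$ and $p(G_0)$ as $P$. By (10), the integral bound in (9) then holds for $G_0$ too.

By (6),
$$\kappa\sum_{k\ge1}(C_2/\kappa)^kE_k[(1+|A|)\,p\,e^p]\le C_3.$$
Set $t=(C_1C_3\varepsilon)^{-1}$, which is at least 1 for small $h$. Let $S_r(G)$ be the integral of the product (13), with an extra factor $t$ per loop, over sequences of at most $r$ nonempty families following $G$. Thus $S_0=1$ and $S_r(\emptyset)=1$.

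We claim that $S_r(G)\le e^{p(G)}$. The proof is an induction of Kotecký–Preiss type (compare [12]). If the claim holds for $r$, summing over the first family gives
$$S_{r+1}(G)\le\exp\Big(t\int(C_2/\kappa)^k(1+|A|)\,D(G,\omega)\,e^{p(\omega)}\,d\omega\Big)\le e^{tC_1C_3\varepsilon\,p(G)}=e^{p(G)}.$$
Take $G=G_0$, let $r\to\infty$, and use $1_{\{\#\mathcal C\ge j\}}\le t^{\#\mathcal C-j}$. ∎

Suppose that $\kappa Z_{j-1}\le\zeta Z_j$ for $1\le j\le n$. Then (5) gives
$$0\le Z_{n-|\mathcal C|}[Y\cup\bar{\mathcal C}]\le e^{BP}(e^B\zeta/\kappa)^{|\mathcal C|}Z_n. \tag{14}$$
Proposition 6 consequently gives
$$|Z_n(F)|\le e^{(B+1)P}Z_n,\qquad |Z_n(F)-Z_n[Y]|\le C\varepsilon\,e^{(B+1)P}Z_n. \tag{15}$$
We now verify this supposition.

## 4. Adding one particle

**Lemma 7.** *There is $C_*$ such that, for small $h$ and $1\le n\le\rho_0|\Lambda|$,*
$$Z_n>0,\qquad \frac{\kappa Z_{n-1}}{Z_n}\le C_*\frac n{|\Lambda|}. \tag{16}$$

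*Proof.* We begin with the classical particle-insertion estimate. Choose $R>r_0$ such that $c_1:=1-\frac{4\pi}3R^3\rho_0>0$. Given at most $\rho_0|\Lambda|$ points $x_j$, the set of $y\in\Lambda$ at distance more than $R$ from all of them has volume at least $c_1|\Lambda|$. Jensen's inequality on that set gives
$$\int_\Lambda e^{-v(y)-\sum_j\phi(x_j-y)}\,dy\ge c_0|\Lambda|,\qquad c_0=c_1e^{-\beta(8\|V\|_u+\rho_0\|w_R\|_1)/c_1}. \tag{17}$$

Let $q_0=\min_{|s|\le K}q(s)>0$. Fix $C_*=2/(q_0c_0)$ and $\zeta=C_*\rho_0$.

We argue by induction on $n$, starting from $Z_0=1$. The induction hypothesis makes (15) available for all particle numbers up to $n-1$. Inserting $n=\sum_{\omega\in X}k(\omega)$ into (4) and using (3) gives
$$nZ_n=\int k\,e^{2isA(\omega)}\,W(\omega)\,Z_{n-k}(F_\omega)\,d\omega. \tag{18}$$

We have $Z_{n-k}\le(\zeta/\kappa)^{k-1}Z_{n-1}$. By (15) and (6), loops with $k\ge2$ therefore contribute $O(\lambda^3)\kappa|\Lambda|Z_{n-1}$.

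For $k=1$, write $\omega=y+\lambda\xi$. Replace $Z_{n-1}(F_\omega)$ by $Z_{n-1}[y]$ using (15), and then $J(\omega)$ by $J(y)$ using (8) and (5). Applying (15) to a source of the second kind, replace $Z_{n-1}[y]/Z_{n-1}$ by the expectation of $e^{-\sum_j\phi(x_j-y)}$ in the $(n-1)$-particle Gibbs state. The result is
$$\frac{nZ_n}{\kappa Z_{n-1}}=q(s)\Big\langle\int_\Lambda e^{-v(y)-\sum_j\phi(x_j-y)}\,dy\Big\rangle+O(\varepsilon|\Lambda|).$$

The positions in a Gibbs state have a probability distribution. By (17), the right side is at least $(q_0c_0-C\varepsilon)|\Lambda|$. The constant $C$ depends on the already fixed $\zeta$, but not on $n$ or $L$. Taking $h$ so small that $C\varepsilon\le q_0c_0/2$ closes the induction. ∎

From now on, (14) and (15) hold for all $n\le N$ with $\zeta=C_*\rho_0$. We also have
$$\kappa|\Lambda|\,Z_{N-k}\le C_*N(\zeta/\kappa)^{k-1}Z_N\qquad(k\ge1). \tag{19}$$

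## 5. Proof of Theorem 1

Primes on $Z_N$ denote derivatives in $s$. By Lemma 4, (4) may be differentiated under the integral. Subtracting $m(s)$ times (18) gives
$$Z_N'-NmZ_N=\int\big(\mu_k+2iA(\omega)\big)e^{2isA(\omega)}W(\omega)\,Z_{N-k}(F_\omega)\,d\omega,$$
where
$$\mu_k=k\gamma\tanh(k\gamma s)-km(s),\qquad |\mu_k|\le Ck^2|s|.$$

Apply (11) to the source $F_\omega$, and call its cluster weight $\nu_\omega$. The left side is real. So are $W$, $\nu_\omega$ and the partition functions with static sources. Taking real parts yields
$$Z_N'-NmZ_N=\int d\omega\,W(\omega)\int\nu_\omega(d\mathcal C)\;\Psi(\omega,\mathcal C)\,Z_{N-k-|\mathcal C|}[\bar\omega\cup\bar{\mathcal C}], \tag{20}$$
where, with $\mathcal A=A(\omega)+A(\mathcal C)$,
$$\Psi=\operatorname{Re}\big[(\mu_k+2iA(\omega))e^{2is\mathcal A}\big]=\mu_k\cos(2s\mathcal A)-2A(\omega)\sin(2s\mathcal A).$$
Every term now carries a factor $|s|$:
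$$|\Psi|\le C|s|\,k^2(1+|A(\omega)|)^2\,\Pi(\mathcal C). \tag{21}$$

Combine (21), (14), (12), (19) and (6). After division by $Z_N$, we obtain two bounds on parts of (20):
$$\text{the part with }k\ge2\text{ is }O(N|s|\lambda^3);\qquad\text{the part with }\#\mathcal C\ge j\text{ is }O(N|s|\varepsilon^j). \tag{22}$$
The second holds for each fixed $j$.

Only the term with $k=1$ and $\mathcal C=\emptyset$ remains. It equals
$$2\kappa\cosh(\gamma s)\int\frac{Z_{N-1}[y]}{Z_N}\,E\big[\Psi\,J(y+\lambda\xi)\big]\,dy.$$
Since $\mu_1=\coth s-1/s=-\partial_s\log Ee^{2isA}$, we have $E\Psi=0$. We may therefore replace $J(y+\lambda\xi)$ by $J(y+\lambda\xi)-J(y)$. By (5), (8), (19) and (21), this term is $O(N|s|\varepsilon)$. Altogether,
$$|Z_N'/Z_N-Nm(s)|\le CN|s|\,\varepsilon.$$
Since $M=hZ_N'/(2|\Lambda|Z_N)$, this is the first estimate in (1). Dividing by $|b|$ and letting $b\to0$ gives the second, because $m'(0)=g^2/4-1/3$.

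For the grand-canonical ensemble, let $\Xi=\sum_Nz^NZ_N$ with $z\le\zeta/\kappa$. For small $h$, (2) and (6) show that this series and its first two $s$-derivatives converge uniformly in $|s|\le K$ in each box. Multiply (20) by $z^N$ and sum over $N$. In place of (14) and (19), use the following consequence of (5):
$$0\le\sum_Nz^NZ_{N-k-|\mathcal C|}[\bar\omega\cup\bar{\mathcal C}]\le(e^B\zeta/\kappa)^{k+|\mathcal C|}\,\Xi.$$
The same three estimates give
$$|\partial_s\log\Xi-m(s)\langle N\rangle|\le C|\Lambda|\,|s|\,\varepsilon.$$
Lemma 7 is not used here, so there is no restriction on the density. ∎

## 6. Proof of Theorem 2

Now $B=0$ and $\varepsilon\le C\lambda$. In this section we freeze each strand at its mean, $\bar\alpha=\int_0^1\alpha(t)\,dt$.

The bounds (9) remain valid, because
$$\int D(G,\omega)\,dy\le\lambda\|\nabla\phi\|_1\,p(G)\,k(\omega).$$
Every list is separated in case (a). Thus Proposition 6, (14), (15) and (20)–(22) hold for sources of the first kind with this new freezing. The statement of Lemma 7 does not involve freezing.

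Write a loop of length one as $y+\lambda\eta$, where $\eta=\xi-\int_0^1\xi$. This change of variables preserves $dy$. We have $\int_0^1\eta=0$ and $\|\eta\|_\infty\le p$.

**Step 1: Gaussian identities.** Set $\mathsf E_s[f]=E[fe^{2isA}]/Ee^{2isA}$. Lévy's Fourier expansion of the planar bridge [11] gives independent exponential variables $e_n$, $n\in\mathbb Z\setminus\{0\}$, of mean one, such that
$$A=\sum_{n\ge1}\frac{e_n-e_{-n}}{2\pi n},\qquad \int_0^1(\eta_1^2+\eta_2^2)\,dt=\sum_{n\ne0}\frac{e_n}{2\pi^2n^2}.$$
Hence
$$\mathsf E_s\int_0^1(\eta_1^2+\eta_2^2)\,dt=\sum_{n\ne0}\frac{1}{2\pi^2n^2\big(1-\frac{is}{\pi n}\big)}=\sum_{n\ge1}\frac1{\pi^2n^2+s^2}=2\tau(s).$$
Rotation invariance about the third axis, independence of $\eta_3$, and the symmetry $\eta\mapsto-\eta$ then give
$$\mathsf E_s\,\eta(t)=0,\qquad \mathsf E_s\int_0^1\eta\otimes\eta\,dt=\operatorname{diag}\big(\tau(s),\tau(s),\tfrac1{12}\big). \tag{23}$$
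Differentiating the definition of $\mathsf E_s$ gives
$$2\cosh(\gamma s)\,E\big[(\mu_1+2iA)e^{2isA}f\big]=q(s)\,\partial_s\mathsf E_s[f]. \tag{24}$$

Define
$$\varrho_1(y)=\kappa q\,J(y)\frac{Z_{N-1}[y]}{Z_N},\qquad \varrho_2(y,y')=(\kappa q)^2J(y)J(y')e^{-\phi(y-y')}\frac{Z_{N-2}[y,y']}{Z_N}.$$
By (5) and (16), $0\le\varrho_j\le C\rho^j$ for $j=1,2$.

**Step 2: the empty cluster.** Taylor's formula and $\int_0^1\eta=0$ give
$$J(y+\lambda\eta)=J(y)\Big(1-\frac{\lambda^2}2\int_0^1\eta\cdot\nabla^2v(y)\,\eta\,dt\Big)+R_1,$$
$$\int|R_1|\,dy\le C|\Lambda|\,p^4(\lambda^3+\lambda/L).$$
The term $\lambda/L$ comes from the boundary layer, as in (8). By (21), (23) and (24), the term $k=1$, $\mathcal C=\emptyset$ of (20), divided by $Z_N$, is
$$-\frac{\lambda^2}2\tau'(s)\int\varrho_1\,\Delta_\perp v+O\big(N|s|(\lambda^3+\lambda/L)\big). \tag{25}$$

**Step 3: nonempty clusters.** Let $\omega=y+\lambda\eta$ and $\omega'=y'+\lambda\eta'$ have length one, and put $x=y-y'$. Expand $I(\omega,\omega')-I(y,\omega')$ to second order in $\lambda$. The first-order term vanishes. Both values of $I$ are nonnegative and within $C\lambda(p+p')$ of $\phi(x)$, so the mean value theorem gives
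$$e^{-I(\omega,\omega')}-e^{-I(y,\omega')}=-\lambda^2e^{-\phi(x)}\int_0^1\eta\cdot\nabla^2\phi(x)\big(\tfrac12\eta-\eta'\big)\,dt+R_2, \tag{26}$$
$$\int|R_2|\,dx\le C\lambda^3(p+p')^3.$$
In particular, the left side of (26) has $L^1(dx)$ norm at most $C\lambda^2(p+p')^3$.

The following parts of (20), divided by $Z_N$, are all $O(N|s|\lambda^3)$:

- terms with $k(\omega)\ge2$ or $\#\mathcal C\ge3$, by (22);
- clusters of at most two loops that contain a loop of length at least two, by (13), (9) and (6);
- terms with $\#\mathcal C=2$ in which all loops have length one, since these contain two factors of the form (26), integrated successively.

What remains is $\mathcal C=(\{\omega'\})$ with both loops of length one. Insert (26), and replace $J(\omega)J(\omega')$ by $J(y)J(y')$ using (8). The total error is $O(N|s|\lambda^3)$.

The expectation over $\eta'$ removes the mixed term, by (23), and supplies a factor $q(s)$ to the other term. The expectation over $\eta$ is given by (24). The contribution is therefore
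$$-\frac{\lambda^2}2\tau'(s)\iint\varrho_2(y,y')\,\Delta_\perp\phi(y-y')\,dy\,dy'+O(N|s|\lambda^3). \tag{27}$$

**Step 4: identifying the coefficient.** We have
$$\beta\Delta_\perp U=\sum_j\Delta_\perp v(x_j)+\sum_{i\ne j}\Delta_\perp\phi(x_i-x_j).$$
Insert this observable into (4). Use (3) to split off the family $G$ of one or two loops that carries the marked strands. The other loops give the factor $Z_{N-|G|}(F_G)$.

By (15), (19) and (6), terms in which $G$ contains a loop of length at least two contribute $O(N\lambda^3)$ to the expectation. Here we use $\Delta_\perp\phi\in L^1$ for marked strands in different loops, and $\Delta_\perp\phi\in L^\infty$ for marked strands in the same loop.

In the other terms, make four replacements:

- $Z_{N-|G|}(F_G)$ by $Z_{N-|G|}[\bar G]$, using (15);
- each $J(\omega)$ by $J(y)$, using (8);
- $I(\omega,\omega')$ by $\phi(y-y')$, using $\nabla\phi\in L^\infty$;
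- the starting points in the observable by the means, using $\nabla^3v\in L^\infty$ and $\nabla^3\phi\in L^1$.

Each replacement costs $O(N\lambda)$. Hence
$$\beta\langle\Delta_\perp U\rangle_b=\int\varrho_1\,\Delta_\perp v+\iint\varrho_2\,\Delta_\perp\phi+O(N\lambda),$$
and this is $O(N)$. Together with (25) and (27), it gives
$$\frac{Z_N'}{Z_N}=Nm(s)-\frac{\beta\lambda^2}2\tau'(s)\langle\Delta_\perp U\rangle_b+O\big(N|s|(\lambda^3+\lambda/L)\big).$$
This is the formula for $M$. Divide by $b$, let $b\to0$, and use $\tau''(0)=-1/90$ to obtain the formula for $\chi$. ∎

## 7. Proof of Theorem 3

Let
$$t_k^L(s)=\frac{\operatorname{Tr}e^{-k\beta H_1(b)}}{|\Lambda|}=\frac{2\kappa\cosh(k\gamma s)}{k^{3/2}}\,E_k\Big[\cos(2sA)\,\frac1{|\Lambda|}\int J(y+\lambda\xi)\,dy\Big].$$
By periodicity and dominated convergence, $t_k^L$ and its $s$-derivatives converge as $L\to\infty$. Call the limit $t_k$. Below, all these functions are evaluated at $s=0$. There,
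$$0<t_k^L\le2\kappa,\qquad (t_k^L)'=0,\qquad |(t_k^L)''|\le C\kappa k^2,\qquad t_1\ge2\kappa e^{-\int_Qv}.$$
The last bound is Jensen's inequality.

For $w=0$, equation (18) and differentiation of (4) give
$$\frac n{|\Lambda|}=\sum_k(-1)^{k-1}t_k^L\,\frac{Z_{n-k}}{Z_n},\qquad \chi=\frac{\beta h^2}4\sum_k\frac{(-1)^{k-1}}k\,(t_k^L)''\,\frac{Z_{N-k}}{Z_N}. \tag{28}$$

Apply Lemma 7 with $\rho_0=2\rho$. Every thermodynamic sequence has a subsequence along which
$$Z_{N-j-1}/Z_{N-j}\to z_j\in[0,\zeta/\kappa]\qquad\text{for all }j\ge0.$$
The first identity in (28), with $n=N-j$, gives
$$z_j=\frac1{t_1}\Big(\rho+\sum_{k\ge2}(-1)^kt_k\,z_jz_{j+1}\cdots z_{j+k-1}\Big).$$

On sequences with values in $[0,\zeta/\kappa]$, the right side has Lipschitz constant $O(\lambda^3)$ in the supremum norm. For small $h$ the solution is therefore unique, and so it does not depend on the subsequence. The shifted sequence is also a solution. Hence $z_j=z$ for all $j$, and
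$$\rho=\sum_k(-1)^{k-1}t_kz^k,\qquad \chi_\infty=\frac{\beta h^2}4\sum_k\frac{(-1)^{k-1}}k\,t_k''\,z^k.$$
These are the bulk grand-canonical density and susceptibility at fugacity $z<1$, as one sees by expanding $\operatorname{Tr}\log(1+ze^{-\beta H_1})$. This proves the first assertion.

Since $z=O(\lambda^3)$, we also obtain
$$\chi_\infty=\frac{\rho\beta h^2}4\,\frac{t_1''}{t_1}+O(h^5).$$
Define
$$\mathcal J(\xi)=\int_Qe^{-\int_0^1v(y+\lambda\xi_t)dt}\,dy,\qquad \mathcal D(\xi)=\int_Qe^{-v}-\mathcal J(\xi).$$
Using $EA^2=1/12$, we find
$$\frac{t_1''}{t_1}=\gamma^2-\frac{4E[A^2\mathcal J]}{E\mathcal J}=\gamma^2-\frac13+\frac{4\operatorname{Cov}(A^2,\mathcal D)}{E\mathcal J}. \tag{29}$$

Put $v_t=v(y+\lambda\xi_t)$ and $\bar v=\int_0^1v_t\,dt$. By periodicity and Taylor's formula,
$$\mathcal D=\int_Q\!\int_0^1\big(e^{-v_t}-e^{-\bar v}\big)\,dt\,dy=\frac12\int_Q\!\int_0^1e^{-v_t^*}(v_t-\bar v)^2\,dt\,dy,$$
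with $v_t^*$ between $v_t$ and $\bar v$. If $V$ is $\theta$-Hölder, then $0\le\mathcal D\le C(\lambda p)^{2\theta}$. Together with (29), this gives the remainder $O(h^{2+2\theta})$.

If $V$ is Lipschitz, Rademacher's theorem and dominated convergence give
$$\lambda^{-2}\mathcal D\longrightarrow\frac12\int_Qe^{-v(y)}\int_0^1\big(\eta(t)\cdot\nabla v(y)\big)^2dt\,dy\qquad\text{in }L^2(P_1).$$
Also $E\mathcal J\to\int_Qe^{-v}$, and $4\operatorname{Cov}(A^2,f)=-\partial_s^2\mathsf E_s[f]\big|_{s=0}$. By (23), the last term of (29) therefore equals
$$\frac{\lambda^2}{180}\,\frac{\int_Q\big((\partial_1v)^2+(\partial_2v)^2\big)e^{-v}}{\int_Qe^{-v}}+o(\lambda^2).$$
Substituting $\lambda^2=\beta h^2$ and $v=\beta V$ completes the proof. ∎
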